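\documentclass[letterpaper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

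\title[Short periods of hypersurfaces]{Short periods of hypersurfaces and
  complete intersections: a Buser--Sarnak theorem in every weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that the primitive middle cohomology of every smooth
  hypersurface of degree at least $3$ in $\CP^{n+1}$ contains a nonzero
  integral class whose Hodge norm is bounded in terms of $n$ alone. The
  same holds for quasi-smooth hypersurfaces of high degree in any
  projective $V$-manifold and, with a bound that also depends on the
  codimension, for complete intersections. At most points of the period
  space the squared norm of the shortest class grows at least linearly
  with the rank. Hence these geometric Hodge structures are non-generic:
  they lie in a part of the period space whose relative volume decays
  faster than exponentially in the rank.
\end{abstract}

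\maketitle

\section{Introduction}
\label{sec:intro}

The Schottky problem in higher weight asks which points of a period
space $\Gamma\backslash\DD$ are the Hodge structures of varieties of a
given kind. Outside the classical cases there are no theta functions
with which to write equations, and the problem has mostly been studied
through the derivatives of the period map. In this direction
E.~Allaud~\cite{Al} proved that the infinitesimal variations of Hodge
structure of projective hypersurfaces of high degree are non-generic.
Allaud and J.~Fernandez~\cite{AF} extended this to hypersurfaces in
smooth toric varieties and in certain weighted projective spaces, and to
complete intersections. They proposed non-genericity as a general
feature of geometric variations of high degree.

In weight one there is an obstruction that can be read from a single
Hodge structure. Let $m(H)$ be the least squared Hodge norm of a nonzero
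integral class of $H$. P.~Buser and P.~Sarnak~\cite{BS} proved that
$m=O(\log g)$ for curves of genus $g$, whereas there are principally
polarized abelian varieties with $m$ of order $g$.
R.~Lazarsfeld~\cite{La} related $m$ to Seshadri constants and bounded it
in terms of the gonality, and T.~Bauer~\cite{Ba} treated Prym varieties.
These arguments use the hyperbolic geometry of the curve or the
subvarieties of the abelian variety, and we know of no earlier
counterpart in higher weight. The topology of the variety cannot supply
one: on a closed $4$-manifold the periods of Riemannian metrics are
dense (C.~Scaduto~\cite{Sc}; see M.~Katz~\cite{Ka} for the link with
$m$).

In this paper we prove a theorem of Buser--Sarnak type in every weight,
with a bound that does not grow with the rank at all. We show that $m$
is bounded, in terms of the dimension only, for quasi-smooth
hypersurfaces of high degree in any projective $V$-manifold
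(Theorem~\ref{th:main_hyp}). It is bounded in terms of the dimension and
codimension for smooth complete intersections
(Theorem~\ref{th:main_ci}). These statements cover the three geometric
settings of~\cite{AF}, and they apply to every member of each family.
They confine the period image to a subset of $\Gamma\backslash\DD$ of
relative volume at most $(C/b)^{b/2}$, where $b$ is the rank
(Corollary~\ref{cor:volume}). So the non-genericity is already present
in the Hodge structure itself. For smooth plane curves the result
replaces the logarithm of Buser and Sarnak by an absolute constant.
Fermat hypersurfaces show that a constant is the correct order of
magnitude (Example~\ref{ex:fermat}).

The main step is to find, through any given hypersurface, a Lefschetz
pencil with only a bounded number of singular members within twice the
distance to the nearest one. For this we measure sections by the
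ellipsoid of F.~John~\cite{Jo} inscribed in the complement of the
discriminant, and we adapt the barrier method of F.~Nazarov and
M.~Sodin~\cite{NS}. That method was used by D.~Gayet~\cite{Ga} to find
small cycles, with positive probability, in random complex
hypersurfaces. Here the hypersurface is arbitrary and only the pencil is
random. The other tools are the Ahlfors--Schwarz lemma, the
Picard--Lefschetz formula and Minkowski's theorem.

Section~\ref{sec:short} determines the generic size of $m$, gives a
criterion for $m$ to be small, and states the main results. In
Section~\ref{sec:pencils} we construct the pencils and reduce the bound
on $m$ to three numerical inequalities (Theorem~\ref{th:numerical}).
These are checked for hypersurfaces in $V$-manifolds in
Section~\ref{sec:hyp} and for complete intersections in
Section~\ref{sec:ci}.

\section{Short vectors in a polarized Hodge structure, the monodromy of
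  a punctured disc}
\label{sec:short}

We begin with notation; see~\cite{Vo} for background. A \emph{polarized
integral Hodge structure} $H$ of weight $n\geq1$ consists of a lattice
$\Lambda$ of rank $b$, a nondegenerate $(-1)^n$-symmetric form
$Q:\Lambda\times\Lambda\to\Z$, and a Hodge decomposition
$\Lambda_\C=\bigoplus_{p=0}^nH^{p,n-p}$ polarized by $Q$. If $\mathsf C$
is the Weil operator, the Hodge inner product is
$\langle u,v\rangle=Q(\mathsf Cu,\bar v)$. We write $\|\cdot\|$ for the
Hodge norm and for the associated operator norm.

\begin{definition}
  For $\Lambda\neq0$ we set
  $m(H):=\min\{\|v\|^2: v\in\Lambda,\ v\neq0\}$.
\end{definition}

By Minkowski's theorem, a Euclidean lattice $\Lambda'$ of rank $k$ has a
nonzero vector with
\begin{equation}\label{eq:minkowski}
  \|v\|^2\ \leq\ k\,\covol(\Lambda')^{2/k}.
\end{equation}
Since $\covol(\Lambda)^2=|\det Q|$, we always have
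$m(H)\leq b\,|\det Q|^{1/b}$.

Let $\DD$ be the period domain of Hodge structures on $(\Lambda,Q)$ with
given Hodge numbers, and let $\Gamma=\operatorname{Aut}(\Lambda,Q)$. The
function $m$ is continuous on $\Gamma\backslash\DD$. We give this space
the probability measure induced by the Haar measure of
$\operatorname{Aut}(\Lambda_\R,Q)$. The following standard consequence
of Siegel's formulas says that $m$ is generically at least of order $b$.

\begin{proposition}\label{prop:generic}
  Suppose that $b\geq6$ and that $Q$ is alternating or indefinite. For
  $1\leq T\leq b/2\pi$, the set $\{m\leq T\}\subset\Gamma\backslash\DD$
  has measure at most $2b\,(2\pi eT/b)^{b/2}$.
\end{proposition}

\begin{proof}
  Let $\Theta(y)$ be the mean over $\Gamma\backslash\DD$ of
  $\sum_{v\in\Lambda\setminus0}e^{-\pi y\|v\|^2}$. We claim that
  $\Theta(y)\leq16\,y^{1-b/2}$ for $y\geq1$.

  If $Q$ is alternating and unimodular, the mean value formula for the
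  symplectic group~\cite{We} gives $\Theta(y)=y^{-b/2}$. Any alternating
  lattice has finite index in a unimodular one, and the two arithmetic
  groups are commensurable. So $\Theta(y)\leq y^{-b/2}$ in the
  alternating case.

  If $Q$ is symmetric and indefinite, of signature $(b_+,b_-)$, Siegel's
  formula~\cite{Si} reads
  \begin{equation*}
    \Theta(y)\ =\ |\det Q|^{-1/2}\sum_{a/c\in\Q}G(a/c)\,
    (y+2ia/c)^{-b_+/2}(y-2ia/c)^{-b_-/2},
  \end{equation*}
  where $a/c$ is in lowest terms, $c>0$, and
  $G(a/c)=c^{-b}\sum_{v\in\Lambda/c\Lambda}e^{2\pi iaQ(v,v)/c}$. The
  kernel of $2Q$ on $\Lambda/c\Lambda$ has at most $2^b|\det Q|$
  elements. Squaring the Gauss sum therefore gives
  $|G(a/c)|\,|\det Q|^{-1/2}\leq\min\{1,(2/c)^{b/2}\}$. Moreover
  $\sum_{a\in\Z}(1+4a^2/c^2y^2)^{-b/4}\leq1+\pi cy/2$. Hence
  \begin{equation*}
    \Theta(y)\ \leq\ y^{-b/2}\sum_{c\geq1}\min\{1,8c^{-3}\}
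    \Bigl(1+\frac{\pi cy}2\Bigr)\ \leq\ 16\,y^{1-b/2},
  \end{equation*}
  as claimed. By Markov's inequality, $\{m\leq T\}$ has measure at most
  $\frac12e^{\pi yT}\Theta(y)$, and we take $y=b/2\pi T$.
\end{proof}

Consider now a polarized variation of Hodge structure of weight $n$ on
an open subset of $\C$, with coordinate $t=x+iy$ and Hodge bundles
$E^p=F^p/F^{p+1}$, $0\leq p\leq n$. Its flat connection is
\begin{equation*}
  D\ =\ \nabla+\theta\,dt+\theta^*\,d\bar t.
\end{equation*}
Here $\nabla$ is the Chern connection of $\bigoplus E^p$ and
$\theta=\bigoplus\theta_p$, with $\theta_p:E^p\to E^{p-1}$ holomorphic.
A flat section $v$ thus satisfies
\begin{equation}\label{eq:flat}
  \partial_x\|v\|^2=-2\langle(\theta+\theta^*)v,v\rangle,
  \qquad \bigl|d\log\|v\|\bigr|\leq2\|\theta\|\,|dt|.
\end{equation}
The next lemma is the distance decreasing property of period
maps~\cite{GS}. We need it in the operator norm and with a constant
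independent of the rank, so we include the proof. It is Ahlfors'
argument applied to a Toda system; compare~\cite{DL}.

\begin{lemma}\label{le:schwarz}
  If the variation is defined on the disc $|t-t_0|<r$, then
  $2\|\theta(t_0)\|\leq(n+1)/r$.
\end{lemma}

\begin{proof}
  We may assume that $t_0=0$ and, shrinking $r$ slightly, that the
  variation is defined near the closed disc. Put $a_p=\|\theta_p\|$,
  with $a_0=a_{n+1}=0$, and
  \begin{equation*}
    c_p=p(n+1-p),\qquad \lambda=r^2/(r^2-|t|^2)^2.
  \end{equation*}
  Then $2c_p-c_{p-1}-c_{p+1}=2$ and
  $\partial_t\partial_{\bar t}\log\lambda=2\lambda$. Let $\psi$ be the
  supremum of $a_p^2/(c_p\lambda)$ over the disc and over
  $1\leq p\leq n$. Since $\|\theta\|=\max a_p$ and $4c_p\leq(n+1)^2$, it
  suffices to show that $\psi\leq1$.

  If $\psi>0$, it is attained for some $p$ at an interior point $t_1$.
  Choose unit vectors $e\in E^p_{t_1}$ and $e'\in E^{p-1}_{t_1}$ with
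  $\theta_pe=a_pe'$ and $\theta_p^*e'=a_pe$. Extend $e$ and
  $\phi=\langle\cdot,e'\rangle$ to local holomorphic sections of $E^p$
  and $(E^{p-1})^*$ whose covariant derivatives vanish at $t_1$. The
  function
  \begin{equation*}
    u\ =\ \log|\phi(\theta_pe)|^2-\log\|e\|^2-\log\|\phi\|^2
  \end{equation*}
  is at most $\log a_p^2$, with equality at $t_1$. So $u-\log\lambda$
  has a local maximum there. The first term of $u$ is harmonic, and
  Griffiths' curvature formula gives, at $t_1$,
  \begin{equation*}
    \begin{split}
      2\lambda\ \geq\ \partial_t\partial_{\bar t}u
      \ &=\ \|\theta_pe\|^2-\|\theta_{p+1}^*e\|^2
      +\|\theta_p^*e'\|^2-\|\theta_{p-1}e'\|^2\\
      &\geq\ 2a_p^2-a_{p+1}^2-a_{p-1}^2\ \geq\ 2\psi\lambda.\qedhere
    \end{split}
  \end{equation*}
\end{proof}

On a long cylinder this estimate lets Hodge norms grow like a power of
the length. When the monodromy is trivial they do not grow.

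\begin{lemma}\label{le:neck}
  Suppose that the variation is defined on the cylinder
  $\{\alpha<\re t<\alpha'\}/2\pi i\Z$ and has trivial monodromy. If
  $\re t_1$ and $\re t_2$ lie in $[\alpha+1,\alpha'-1]$, then
  $\|v\|_{t_1}\leq C(n)\|v\|_{t_2}$ for every flat section $v$.
\end{lemma}

\begin{proof}
  Identify all fibers by the flat connection, and put
  $S=\theta+\theta^*$. Let $\Xi$ act on $E^p$ as multiplication by $p$.
  Then $D\Xi=\theta\,dt-\theta^*d\bar t$, so that
  $\partial_y(\Xi v)=iSv$. Since $\Xi v$ is single valued,
  \begin{equation}\label{eq:flux}
    \int_0^{2\pi}S(x+iy)\,v\,dy\ =\ 0 .
  \end{equation}
  Let $\epsilon(x)=(n+1)/\min\{x-\alpha,\alpha'-x\}$. By
  Lemma~\ref{le:schwarz} on the universal cover and
  by~\eqref{eq:flat}, on the circle $\re t=x$ we have
  $\|S\|\leq\epsilon$, and any two Hodge norms differ by a factor of at
  most $e^{\pi\epsilon}$. Put $f(x)=\int_0^{2\pi}\|v\|_{x+iy}^2\,dy$.
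  From~\eqref{eq:flat} and~\eqref{eq:flux},
  \begin{equation*}
    f'(x)\ =\ -2\int_0^{2\pi}\Bigl(\langle S(x+iy)v,v\rangle_{x+iy}
    -\langle S(x+iy)v,v\rangle_{x}\Bigr)\,dy .
  \end{equation*}
  Hence $|f'|\leq2\epsilon(e^{2\pi\epsilon}-1)f$. On
  $[\alpha+1,\alpha'-1]$ we have $\epsilon\leq n+1$ and
  $\int\epsilon^2dx\leq2(n+1)^2$. So the total variation of $\log f$ on
  this interval is bounded in terms of $n$, and the lemma follows.
\end{proof}

We can now prove the criterion on which the geometric results rest.

\begin{theorem}\label{th:criterion}
  Let $T\subset\{1\leq|t|<2\}$ be a set of at most $K$ points with
  $1\in T$. Let $(H_t)$ be a polarized integral variation of Hodge
  structure of weight $n$ on $\{|t|<2\}\setminus T$. Assume that the
  local monodromy at each point of $T$ has the form
  $x\mapsto x\pm Q(x,\delta)\delta$ for a nonzero lattice vector
  $\delta$. Then
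  \begin{equation*}
    m(H_0)\ \leq\ C(n,K).
  \end{equation*}
  More precisely, this bound holds for the squared norm of a nonzero
  vector in the subgroup $\Lambda_0$ generated by the parallel
  transports to $t=0$ of the vectors $\delta$.
\end{theorem}

\begin{proof}
  We first find an element $\gamma\neq1$ of the monodromy group whose
  norm at $t=0$ is bounded in terms of $n$ and $K$.

  Parametrize $0<|t-1|<1$ by $t=1-e^w$, with $\re w<0$. The other points
  of $T$ give at most $K-1$ punctures $w_j$ on this cylinder. Choose
  $y_0\in[-1,1]$ at distance at least $1/K$ from every $\im w_j$ modulo
  $2\pi$. Let $E=\{0\}\cup\{\re w_j\}$, and let $I$ be the set of $x<0$
  at distance at least $1$ from $E$. It is a union of at most $K$
  disjoint closed intervals, and $(-\infty,-1]\setminus I$ has length at
  most $2K$. On each of these intervals, the monodromy around the circle
  $\re w=x$ is either always trivial or always nontrivial. It is
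  nontrivial on the unbounded interval, since $Q$ is nondegenerate and
  $\delta\neq0$. Let $x_0$ be the largest point of $I$ at which it is
  nontrivial.

  Join $t=0$ to $t=1-e^{-1+iy_0}$ by a segment, and continue along the
  line $\im w=y_0$ to $x_0+iy_0$. We estimate parallel transport along
  this path, in both directions, by~\eqref{eq:flat}. The segment lies in
  $|t|\leq7/8$, so by Lemma~\ref{le:schwarz} it contributes a factor
  bounded in terms of $n$. The rest of the path is at distance at least
  $1/K$ from the punctures and from the boundary. Hence the part with
  $\re w\notin I$ contributes a factor of at most $e^{2(n+1)K^2}$. Each
  interval of $I$ that is crossed has trivial monodromy, and contributes
  a factor $C(n)$ by Lemma~\ref{le:neck}. Finally, transport around the
  circle $\re w=x_0$ has norm at most $e^{2\pi(n+1)}$. Following the
  path, the circle and the path backwards gives $\gamma$.

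  Write $\Lambda$ for the lattice at $t=0$, and let a tensor
  $u\otimes v$ act by $x\mapsto Q(x,u)v$. The operators of the form
  $1+\tau$ with $\tau\in\Lambda_0\otimes\Lambda_0$ are closed under
  composition, and they include the local monodromies and their
  inverses. So $\gamma-1\in\Lambda_0\otimes\Lambda_0$. Let
  $W\subset\Lambda_\Q$ be the image of $\gamma-1$. Since $\Lambda_0$ is
  generated by one vector for each point of $T$, the dimension $k$ of
  $W$ satisfies $1\leq k\leq K$. As $\gamma$ preserves $Q$, the kernel
  of $\gamma-1$ is $W^\perp$, and therefore $\gamma-1\in W\otimes W$.
  The lattice $\Lambda'=W\cap\Lambda_0$ is a direct summand of
  $\Lambda_0$. If $a_1,\ldots,a_k$ is a basis of $\Lambda'$, it follows
  that
  \begin{equation*}
    \gamma-1\ =\ \sum_{i,j}n_{ij}\,a_i\otimes a_j,\qquad
    n_{ij}\in\Z,\quad\det(n_{ij})\neq0 .
  \end{equation*}
  The Weil operator is an isometry, so $Q$ identifies $\Lambda_\R$
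  isometrically with its dual. The product of the $k$ nonzero singular
  values of $\gamma-1$ is thus $|\det(n_{ij})|\covol(\Lambda')^2$. This
  gives $\covol(\Lambda')^2\leq(\|\gamma\|+1)^k$. By~\eqref{eq:minkowski},
  $\Lambda'$ has a nonzero vector with $\|v\|^2\leq K(\|\gamma\|+1)$.
\end{proof}

Let $X$ be a smooth or quasi-smooth hypersurface of dimension $n$ in a
projective manifold or $V$-manifold $P$. Its \emph{vanishing cohomology}
$H^n(X)_v$ is the lattice of classes in $H^n(X,\Z)/\text{torsion}$ that
are killed by the Gysin map to $H^{n+2}(P,\Q)$. It is a Hodge structure,
polarized by $(-1)^{n(n-1)/2}$ times the cup product \cite{St,Vo}. For a
complete intersection we write $H^n(X)_p$ for the primitive lattice. The
main results of the paper are the following consequences of
Theorem~\ref{th:criterion}.

\begin{theorem}\label{th:main_hyp}
  For each $n\geq1$ there is a constant $C_n$ with the following
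  property. Let $P$ be a projective $V$-manifold of dimension $n+1$ and
  $\cA$ an ample line bundle on $P$. Then there is $d_0$ such that, for
  $d\geq d_0$, every quasi-smooth $X\in|\cA^d|$ satisfies
  \begin{equation*}
    m\bigl(H^n(X)_v\bigr)\ \leq\ C_n .
  \end{equation*}
\end{theorem}

\begin{theorem}\label{th:main_ci}
  For all $n,c\geq1$ there is a constant $C_{n,c}$ such that every
  smooth complete intersection $X\subset\CP^{n+c}$ of dimension $n$ with
  $H^n(X)_p\neq0$ satisfies
  \begin{equation*}
    m\bigl(H^n(X)_p\bigr)\ \leq\ C_{n,c},
  \end{equation*}
  whatever its multidegree.
\end{theorem}

\begin{corollary}\label{cor:volume}
  In either theorem, let $C\geq1$ be the constant and $d$ the (largest)
  degree. The rank $b$ tends to infinity with $d$, and for large $d$ the
  image of the period map lies in the closed set
  $\{m\leq C\}\subset\Gamma\backslash\DD$, of measure at most
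  $2b\,(2\pi eC/b)^{b/2}$.
\end{corollary}

\begin{remark}
  For smooth $X$ the conclusion says that $X$, with any K\"ahler metric
  in the polarizing class, carries a nonzero primitive harmonic $n$-form
  with integral periods and bounded $L^2$ norm. The constants given by
  the proofs are effective but very large. As in~\cite{BS}, we obtain a
  necessary condition on the integral Hodge structure; it is not
  invariant under isogeny.
\end{remark}

\section{Pencils through a smooth hypersurface}
\label{sec:pencils}

In this section we construct variations to which
Theorem~\ref{th:criterion} applies with a bounded $K$. Let $Y$ be a
connected projective manifold of dimension $n+1\geq2$. Let $\cM$ be a
very ample line bundle such that $V:=H^0(Y,\cM)$ generates the $3$-jets
of $\cM$ at every point. Let $B$ be an effective divisor, possibly zero,
with equation $\beta$, and put $\cL=\cM(2B)$. We fix a section $s$ of
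$\cL$ whose divisor $X$ is smooth, and we consider the hypersurfaces
\begin{equation*}
  X_f\ :=\ \{s+\beta^2f=0\},\qquad f\in V .
\end{equation*}
The divisor $B$ is needed only to deal with singular ambient spaces in
Section~\ref{sec:hyp}.

We say that $X_f$ is singular at $p$ if the $1$-jet of $s+\beta^2f$
vanishes at $p$. Let $\Sigma\subset V$ be the set of $f$ for which this
happens at some point; note that $0\notin\Sigma$. We write $j_pf$ for
the $1$-jet of $f$ at $p$. The bundle $J^1\cM$ of $1$-jets has rank
$n+2$ and first Chern class $K_Y+(n+2)\cM$. The relevant numbers are
\begin{equation*}
  N:=\dim V,\qquad \mu:=\bigl(K_Y+(n+2)\cM\bigr)^{n+1},\qquad
  \nu:=\deg\Sigma,
\end{equation*}
and the largest dimension $\ell$ of a subspace of $V$ that generates
$J^1\cM$ at no point of $Y$.

We call $f\in V$ \emph{Lefschetz} if the line $\C f$ meets $\Sigma$
transversally in $\nu$ smooth points, and each corresponding
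hypersurface has a single singular point, which is a node. The first
lemma collects standard facts.

\begin{lemma}\label{le:discriminant}
  With this notation:
  \begin{enumerate}
  \item $\Sigma$ is an irreducible hypersurface, and the Lefschetz
    vectors contain a dense Zariski open subset of $V$. For Lefschetz
    $f$, the family $(X_{tf})_{t\in\C}$ has smooth total space and its
    vanishing cycles are nonzero in rational homology.
  \item If $\cL'$ is very ample and $\cL'\otimes\cL^{-1}$ has a nonzero
    section, then $\nu\leq(K_Y+(n+2)\cL')^{n+1}$.
  \item If $\cA_0$ is ample, then
    $\ell\leq n+\max_{0\leq j\leq n}\cM^j\cdot\cA_0^{n+1-j}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) Let $\mathcal I\subset Y\times V$ be the closed set of pairs
  $(p,f)$ with $X_f$ singular at $p$. It is proper over $V$. It has no
  points over $B$, because there $s+\beta^2f$ and $s$ have the same
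  $1$-jet. Over $Y\setminus B$ it is a bundle of affine subspaces of
  codimension $n+2$. So it is smooth and irreducible of dimension $N-1$.
  In local coordinates put $F=s/\beta^2+f$. The tangent space of
  $\mathcal I$ at $(p,f)$ is given by
  \begin{equation*}
    \dot f(p)=0,\qquad \operatorname{Hess}_pF(\dot p,\cdot)+d_p\dot f=0 .
  \end{equation*}
  The Hessian is nondegenerate on a dense open subset of $\mathcal I$.
  There $\mathcal I\to V$ is an immersion with tangent image
  $\{\dot f(p)=0\}$, and this hyperplane determines $p$. Hence $\Sigma$
  is a hypersurface whose general point has exactly one singularity, a
  node. A general line through $0\notin\Sigma$ meets $\Sigma$
  transversally in $\nu$ such points. Transversality means that
  $f(p)\neq0$ at the nodes, so the total space is smooth.

  Since $V$ generates $3$-jets, there is $(p,f_0)\in\mathcal I$ such
  that $X_{f_0}$ has a singularity of type $A_2$ at $p$. The vanishing
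  cycle of a nearby general point of $\mathcal I$ belongs to a basis of
  the $A_2$ Milnor lattice, whose intersection form is nondegenerate in
  every dimension~\cite{AGV}. So this cycle is not torsion. As $\Sigma$
  is irreducible, all vanishing cycles are parallel transports of it, up
  to sign.

  (2) Let $a$ be a nonzero section of $\cL'\otimes\cL^{-1}$. For general
  $f$ it does not vanish at the $\nu$ nodes. These then give $\nu$
  isolated zeros of the section $(p,t)\mapsto j_p(as+ta\beta^2f)$ of the
  bundle $J^1\cL'$, of rank $n+2$, on $Y\times\C$. Such zeros persist
  under small perturbations. So $\nu$ is at most the number
  $c_{n+1}(J^1\cL')$ of singular points in a general pencil of $|\cL'|$.
  Since $J^1\cL'$ is globally generated, it satisfies
  $c_{n+1}\leq c_1^{n+1}$ \cite[\S2]{DPS}.

  (3) Suppose that $W\neq0$ generates $1$-jets nowhere. The rational map
  defined by $W$ has a nondegenerate image $Z$ of dimension $j\leq n$,
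  so $\dim W\leq j+\deg Z$. On a resolution of the map, $\cM$ is the sum
  of the pullback $\cM'$ of the hyperplane class and an effective
  divisor. The classes $\cM$, $\cM'$ and $\cA_0$ are nef there, and a
  general fiber has $\cA_0$-degree at least $1$. Thus
  $\deg Z\leq(\cM')^j\cdot\cA_0^{n+1-j}\leq\cM^j\cdot\cA_0^{n+1-j}$.
\end{proof}

Next we choose a norm on $V$ adapted to $X$. We use John's
argument~\cite{Jo}, which does not require convexity.

\begin{lemma}\label{le:john}
  There are a Hermitian inner product on $V$ whose open unit ball is
  disjoint from $\Sigma$, finitely many unit vectors $f_i\in\Sigma$, and
  weights $\lambda_i>0$, such that
  \begin{equation*}
    \sum_i\lambda_i\ \geq\ N-\ell,\qquad
    \sum_i\lambda_i\,|\langle u,f_i\rangle|^2\ \leq\ \|u\|^2
    \quad\text{for all }u\in V .
  \end{equation*}
\end{lemma}

\begin{proof}
  A subspace of dimension $\ell+1$ generates $1$-jets at some point,
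  hence at some $p\notin B$. It therefore contains an $f$ with
  $j_pf=-j_p(s/\beta^2)$, and nearby subspaces contain nearby solutions.
  By compactness of the Grassmannian there is a positive definite
  Hermitian form $h_0$ such that every subspace of dimension $\ell+1$
  contains an $f\in\Sigma$ with $h_0(f,f)<1$.

  Let $S=\Sigma\cup\{f:h_0(f,f)\geq1\}$. Call a Hermitian form $h$
  admissible if $h(f,f)\geq1$ on $S$. Admissible forms exist, they form
  a closed set, and they satisfy $h\geq h_0$. So there is one of least
  determinant, and we take it as our inner product. Let $S_1$ be the
  compact set of unit vectors in $S$.

  We claim that $\mathrm{Id}/N$ lies in the convex hull of the operators
  $\langle\cdot,f\rangle f$ with $f\in S_1$. If not, there is a
  self-adjoint $A$ with $\tr A<0$ and $\langle Af,f\rangle>0$ on $S_1$.
  The last inequality holds on a neighborhood of $S_1$, and on the rest
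  of $S$ the norm is at least some constant greater than $1$. For small
  $\tau>0$ the form $\langle(1+\tau A)\cdot,\cdot\rangle$ is then
  admissible and has smaller determinant, a contradiction.

  Thus $\mathrm{Id}=\sum\lambda_i\langle\cdot,f_i\rangle f_i$ with
  $f_i\in S_1$, $\lambda_i>0$ and $\sum\lambda_i=N$. Those $f_i$ that
  are not in $\Sigma$ lie in the kernel $W$ of the semidefinite form
  $h-h_0$. By the choice of $h_0$ we have $\dim W\leq\ell$. Composing
  the identity with the orthogonal projection to $W$ and taking traces
  shows that these $f_i$ have total weight at most $\ell$. We discard
  them.
\end{proof}

We fix this inner product, and we put $\eta:=1/11$. For $p\in Y$ let
$\Pi_p$ be the orthogonal projection of $V$ onto $(\ker j_p)^\perp$. It
has rank $n+2$. We write
\begin{equation*}
  |u|_p\ :=\ \|\Pi_pu\|\ \leq\ \|u\| .
\end{equation*}
The sections $u$ and $\Pi_pu$ have the same $1$-jet at $p$. Since the
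open unit ball misses $\Sigma$, we get
\begin{equation}\label{eq:singular}
  X_u\text{ is singular at }p\quad\Longrightarrow\quad|u|_p\geq1 .
\end{equation}
Although we know very little about the inner product, the seminorms
$|\cdot|_p$ satisfy a uniform mean value inequality.

\begin{lemma}\label{le:mean}
  There are a positive measure $\sigma$ on $Y$ of total mass $\mu$ and a
  constant $C_0=C_0(n)$ such that, for all $p\in Y$ and $u\in V$,
  \begin{equation*}
    |u|_p^2\ \leq\ C_0\int_{U_p}|u|_q^2\,d\sigma(q),\qquad
    U_p:=\{q\in Y:\|\Pi_q-\Pi_p\|\leq\eta/2\}.
  \end{equation*}
\end{lemma}

\begin{proof}
  Let $T_q\subset V^*$ be the annihilator of $\ker j_q$, so that $|u|_q$
  is the norm of $u$ as a linear form on $T_q$. The Gauss map
  $q\mapsto T_q$ to the Grassmannian $G(n+2,V^*)$ is holomorphic. It is
  an immersion because $V$ generates $2$-jets, so its image $Y'$ is
  irreducible of dimension $n+1$. Let $\omega$ be the invariant K\"ahler
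  form of the Grassmannian in the Pl\"ucker class. It pulls back to
  $c_1(J^1\cM)$, and we let $\sigma$ be the pullback of $\omega^{n+1}$.

  Use the chart in which a subspace is the graph of
  $Z\in\hom(T_p,T_p^\perp)$. Let $|Z|$ be the Hilbert--Schmidt norm,
  let $\omega_0=\frac i{2\pi}\partial\bar\partial|Z|^2$, and put
  $\rho=\eta/2$. On the ball $|Z|<\rho$,
  \begin{equation*}
    \omega\ =\ \frac i{2\pi}\partial\bar\partial\log\det(1+Z^*Z)
    \ \geq\ (1+\rho^2)^{-2}\omega_0 .
  \end{equation*}
  The map $\Phi(Z)=u\circ(1+Z)\in T_p^*$ is holomorphic, and
  $\|\Phi(0)\|=|u|_p$. If $T_q$ is the graph of $Z$ with $|Z|<\rho$,
  then $q\in U_p$ and $\|\Phi(Z)\|^2\leq(1+\rho^2)|u|_q^2$. Lelong's
  mean value inequality for a nonnegative plurisubharmonic function on
  an analytic subset of a Euclidean ball \cite[Ch.~III]{De} gives
  \begin{equation*}
    \|\Phi(0)\|^2\ \leq\ \rho^{-2n-2}\int_{Y'\cap\{|Z|<\rho\}}
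    \|\Phi\|^2\,\omega_0^{n+1},
  \end{equation*}
  whatever the dimension of the ball. So we may take
  $C_0=(1+\rho^2)^{2n+3}\rho^{-2n-2}$.
\end{proof}

For a Lefschetz vector $g$ and a subset $Z\subset Y$, let $\nu_Z(g)$ be
the number of singular members of the family $(X_{tg})_{t\in\C}$ whose
node lies in $Z$. It depends only on the line $\C g$. For a Lefschetz
unit vector $f$ we also put
\begin{equation*}
  k(f):=\#\{t:|t|<3,\ tf\in\Sigma\},\qquad
  Z(f):=\{p\in Y:|f|_p\geq\eta\}.
\end{equation*}
The next lemma shows that, on average, a fixed proportion of the nodes
counted by $k(f)$ survives any perturbation that is small on $Z(f)$. The
perturbation may be arbitrarily large elsewhere.

\begin{lemma}\label{le:barrier}
  Let $f$ be a Lefschetz unit vector and $Z=Z(f)$. Let $u\in V$ satisfy
  $|u|_p\leq\eta$ for all $p\in Z$, and suppose that $e^{i\varphi}f+u$
  is Lefschetz for almost every $\varphi$. Then
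  \begin{equation*}
    \int_0^{2\pi}\nu_Z(e^{i\varphi}f+u)\,\frac{d\varphi}{2\pi}
    \ \geq\ \frac{k(f)}6 .
  \end{equation*}
\end{lemma}

\begin{proof}
  Let $\Omega=\{(t,z):|t|<5,\ |z|<5\}$. Let $\mathcal J\subset
  Y\times\Omega$ be the analytic set of triples $(p,t,z)$ such that
  $X_{tf+zu}$ is singular at $p$. If $|f|_p=\eta$, then
  $|tf+zu|_p\leq10\eta<1$ on $\Omega$. By~\eqref{eq:singular},
  $\mathcal J$ has no point over such a $p$. Hence
  $\mathcal J\cap(Z\times\Omega)$ is open and closed in $\mathcal J$. By
  Remmert's theorem its image $\Sigma_0\subset\Omega$ is analytic.

  Let $\Delta$ be a reduced equation of $\Sigma$. The set $\Sigma_0$ is
  contained in the curve $\Delta(tf+zu)=0$, which avoids the origin. As
  $\Omega$ is a bidisc, there is a holomorphic function $F$ on $\Omega$
  whose divisor is the reduced sum of the one-dimensional components of
  $\Sigma_0$. It divides $\Delta(tf+zu)$, and we normalize it by
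  $F(0,0)=1$.

  Suppose that $|t_0|<3$ and $t_0f\in\Sigma$. By~\eqref{eq:singular},
  the node $p$ of $X_{t_0f}$ has $|f|_p>1/3$, so it is an interior point
  of $Z$. The singular points of all nearby hypersurfaces are close to
  $p$. So $\Sigma_0$ contains the germ of the curve $\Delta(tf+zu)=0$ at
  $(t_0,0)$, and $F(t_0,0)=0$. Jensen's formula in $t$, followed by
  subharmonicity in $z$, now gives
  \begin{equation*}
    \begin{split}
      k(f)\log\tfrac43\ &\leq\
      \int_0^{2\pi}\log|F(4e^{i\varphi},0)|\,\frac{d\varphi}{2\pi}\\
      &\leq\ \int_0^{2\pi}\!\!\int_0^{2\pi}
      \log|F(4e^{i\varphi},4e^{i\psi})|\,
      \frac{d\psi}{2\pi}\frac{d\varphi}{2\pi}
      \ =\ \int_0^{2\pi}\sum_{z}\log\frac4{|z|}\ \frac{d\varphi}{2\pi}.
    \end{split}
  \end{equation*}
  The last equality is Jensen's formula for the function
  $z\mapsto F(ze^{i\varphi},z)$, and the sum runs over its zeros in
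  $|z|<4$.

  When $e^{i\varphi}f+u$ is Lefschetz these zeros are simple, because
  $F$ divides $\Delta(tf+zu)$. Each of them gives a hypersurface
  $X_{z(e^{i\varphi}f+u)}$ with its node in $Z$, so there are at most
  $\nu_Z(e^{i\varphi}f+u)$ of them. By~\eqref{eq:singular} each
  satisfies $|z|(1+\eta)\geq1$. Thus
  $\log(4/|z|)\leq\log5\leq6\log\frac43$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:pencil}
  Let $\kappa\geq1$, and assume that
  \begin{equation}\label{eq:numerical}
    \ell\leq N/2,\qquad\mu\leq\kappa N,\qquad\nu\leq\kappa N .
  \end{equation}
  Then there is a Lefschetz vector $f$ such that $X_{tf}$ is smooth for
  $|t|<1$, is singular for $t=1$, and is singular for at most
  $K(n,\kappa)$ values of $t$ with $|t|<2$.
\end{proposition}

\begin{proof}
  Take $f_i$ and $\lambda_i$ from Lemma~\ref{le:john}, so that
  $\sum\lambda_i\geq N/2$. The polynomial $\Delta(tf_i)$ is nonzero and
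  vanishes at $t=1$. By Hurwitz's theorem we can replace the $f_i$ by
  nearby Lefschetz unit vectors in such a way that each $\Delta(tf_i)$
  has a root with $|t|\leq3/2$, and that
  $\sum\lambda_i|\langle u,f_i\rangle|^2\leq2\|u\|^2$ for all $u$. It is
  enough to bound $k(f_i)$ for a single index $i$. Indeed, a root $t_1$
  of $\Delta(tf_i)$ of least modulus has $|t_1|\leq3/2$, and we can then
  take $f=t_1f_i$.

  Put $Z_i=Z(f_i)$ and $Z_i'=\{p:|f_i|_p\geq\eta/2\}$. For $p\in Z_i$ we
  have $U_p\subset Z_i'$. Letting $u$ run through an orthonormal basis
  of the image of $\Pi_p$ gives $\sum\lambda_i|f_i|_p^2\leq2(n+2)$.
  Therefore
  \begin{equation}\label{eq:overlap}
    \sum_{i\,:\,p\in Z_i'}\lambda_i\ \leq\ C_1:=8(n+2)/\eta^2
    \qquad\text{for every }p\in Y .
  \end{equation}
  Integrating, $\sum\lambda_i\sigma(Z_i')\leq C_1\kappa N$. Call $i$
  \emph{good} if $\sigma(Z_i')\leq4C_1\kappa$. The other indices have
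  total weight at most $N/4$, so the good ones have total weight at
  least $N/4$.

  Let $g$ be a standard complex Gaussian vector in $V$. It is almost
  surely Lefschetz. Applying~\eqref{eq:overlap} to each of its $\nu$
  nodes, we get
  \begin{equation}\label{eq:upper}
    \sum_i\lambda_i\,\nu_{Z_i}(g)\ \leq\ C_1\nu\ \leq\ C_1\kappa N .
  \end{equation}

  Now fix a good index $i$ and write $g=\xi f_i+g'$ with $g'\perp f_i$.
  The random variables $|\xi|$, $\arg\xi$ and $g'$ are independent,
  $\arg\xi$ is uniformly distributed, and $|\xi|\geq r$ with probability
  $e^{-r^2}$. Also $\EE|g'|_q^2\leq n+2$ for every $q\in Y$. By
  Lemma~\ref{le:mean},
  \begin{equation*}
    \EE\sup_{p\in Z_i}|g'|_p^2\ \leq\ C_0(n+2)\,\sigma(Z_i')
    \ \leq\ a^2/2,\qquad a^2:=8(n+2)C_0C_1\kappa .
  \end{equation*}
  So the event that $\sup_{p\in Z_i}|g'|_p\leq a$ and $|\xi|\geq a/\eta$
  has probability at least $\epsilon:=\frac12e^{-a^2/\eta^2}$. This
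  event depends only on $|\xi|$ and $g'$. On it,
  Lemma~\ref{le:barrier} applies almost surely to $u=g'/|\xi|$.
  Averaging first over $\arg\xi$, we obtain
  \begin{equation*}
    \EE\,\nu_{Z_i}(g)\ \geq\ \epsilon\,k(f_i)/6 .
  \end{equation*}
  We multiply by $\lambda_i$, sum over the good indices and compare
  with~\eqref{eq:upper}. Some good index has
  $k(f_i)\leq24C_1\kappa/\epsilon$, and this number depends only on $n$
  and $\kappa$.
\end{proof}

\begin{theorem}\label{th:numerical}
  If~\eqref{eq:numerical} holds, there is a nonzero $v\in H^n(X)_v$ with
  $\|v\|^2\leq C(n,\kappa)$. It is Poincar\'e dual to an integral cycle
  in $X\setminus B$ that bounds in $Y$.
\end{theorem}

\begin{proof}
  Take $f$ from Proposition~\ref{prop:pencil}. The lattices
  $H^n(X_{tf})_v$ form a polarized variation of Hodge structure of
  weight $n$ on the disc $|t|<2$ minus the singular values. The
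  vanishing cycles bound Lefschetz thimbles in $Y$, so their classes lie
  in these lattices. They are nonzero by Lemma~\ref{le:discriminant}. By
  the Picard--Lefschetz formula, Theorem~\ref{th:criterion} applies with
  $K=K(n,\kappa)$. It yields a class $v$ of bounded norm which is an
  integral combination of vanishing cycles.

  It remains to move these cycles off $B$. Define parallel transport
  between smooth fibers by the horizontal distribution of a product
  K\"ahler metric on $Y\times\C$. Since $\beta^2f$ vanishes on $B$, this
  transport fixes $X_{tf}\cap B=X\cap B$ pointwise. The nodes are not on
  $B$, so small vanishing spheres are transported into $X\setminus B$.
\end{proof}

\section{Hypersurfaces in projective $V$-manifolds}
\label{sec:hyp}

Let $P$ be a projective $V$-manifold of dimension $n+1$, that is, an
irreducible projective variety with quotient singularities. Let $\cA$ be
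an ample line bundle on $P$. A hypersurface $X\in|\cA^d|$ is
\emph{quasi-smooth} if its equation defines a smooth divisor in the
local uniformizing charts. Projective simplicial toric varieties, and in
particular weighted projective spaces, are $V$-manifolds, and for them
this is the usual notion~\cite{BC}. The quasi-smooth members form a
Zariski open subset of $|\cA^d|$. Over it the family is topologically
locally trivial and $H^n(X)_v$ is a polarized variation of Hodge
structure, so $m$ is continuous there.

Let $\pi:Y\to P$ be a projective resolution that is an isomorphism over
the smooth locus of $P$, and let $\cA_0$ be very ample on $Y$. Since
$\pi^*\cA$ is big, Kodaira's lemma gives an integer $k>0$ and an
effective divisor $B_0$, whose support contains
$\pi^{-1}(\operatorname{Sing}P)$, with $\pi^*\cA^k\simeq\cA_0(B_0)$. We
set
\begin{equation*}
  B=2B_0,\qquad\cL=\pi^*\cA^d,\qquad
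  \cM=\cL(-2B)\simeq\pi^*\cA^{d-4k}\otimes\cA_0^4 .
\end{equation*}

\begin{proposition}\label{prop:hyp}
  For all sufficiently large $d$, the bundle $\cM$ is very ample and
  generates $3$-jets. Moreover, \eqref{eq:numerical} holds with
  $\kappa=2\,(n+1)!\,(n+2)^{n+1}$ for every section $s$ of $\cL$ with
  smooth divisor.
\end{proposition}

\begin{proof}
  The first assertion holds as soon as $\cA^{d-4k}$ is globally
  generated. Let $a>0$ be the top self-intersection number of $\cA$.
  Then
  \begin{align*}
    N\ &\geq\ h^0(P,\cA^{d-4k})\ =\ \frac{a\,d^{n+1}}{(n+1)!}+O(d^n),\\
    \mu\ &=\ (n+2)^{n+1}a\,d^{n+1}+O(d^n).
  \end{align*}
  By Lemma~\ref{le:discriminant}, with $\cL'=\cL\otimes\cA_0$,
  \begin{equation*}
    \nu\ \leq\ (n+2)^{n+1}a\,d^{n+1}+O(d^n),\qquad \ell=O(d^n).
  \end{equation*}
  None of the error terms depends on $s$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main_hyp}]
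  Take $d$ as in Proposition~\ref{prop:hyp}, with $\cA^d$ globally
  generated, and let $C_n=C(n,\kappa)$ be the constant of
  Theorem~\ref{th:numerical}. By continuity of $m$ it suffices to treat
  a general $X\in|\cA^d|$. By Bertini's theorem, $\tilde X=\pi^*X$ is
  then smooth and has no component in $B$. The map $\tilde X\to X$ is
  birational, and it identifies $U=\tilde X\setminus B$ with an open
  subset of $X$.

  Theorem~\ref{th:numerical} gives a nonzero class
  $\tilde v\in H^n(\tilde X)_v$ with $\|\tilde v\|^2\leq C_n$, dual to a
  cycle in $U$ that bounds in $Y$. This cycle defines an element of
  $H^n_c(U,\Z)$; let $v$ be its image in $H^n(X,\Z)$. Then
  $\pi^*v=\tilde v$, and $v$ lies in the vanishing cohomology because
  the cycle bounds in $P$. Finally, $\pi^*$ preserves Hodge types and
  the cup product pairing, so $\|v\|=\|\tilde v\|$.
\end{proof}

\section{Complete intersections}
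\label{sec:ci}

Let $X\subset\CP^{n+c}$ be a smooth complete intersection of
hypersurfaces of degrees $d=d_1\geq\cdots\geq d_c\geq1$. We vary only
the equation of largest degree. By continuity of $m$ we may assume that
the equations are general. The last $c-1$ of them then define a
connected manifold $Y$ of dimension $n+1$ and degree $d_2\cdots d_c$,
with $Y=\CP^{n+1}$ if $c=1$. By Lefschetz's theorem, the vanishing
cohomology of $X\subset Y$ is $H^n(X)_p$. We take $B=0$ and
$\cL=\cM=\cO_Y(d)$, which generates $3$-jets when $d\geq3$.

\begin{proposition}\label{prop:ci}
  There are constants $\kappa$ and $d_0\geq3$, depending only on $n$ and
  $c$, such that~\eqref{eq:numerical} holds whenever $d\geq d_0$.
\end{proposition}

\begin{proof}
  By adjunction, $K_Y+(n+2)\cM$ is the class of $\cO_Y(j)$ for some
  $0\leq j\leq(n+c+1)d$. Lemma~\ref{le:discriminant}, with $\cL'=\cM$
  and $\cA_0=\cO_Y(1)$, gives
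  \begin{equation*}
    \nu\ \leq\ \mu\ \leq\ (n+c+1)^{n+1}d^{n+1}\deg Y,\qquad
    \ell\ \leq\ (n+1)\,d^n\deg Y .
  \end{equation*}
  The number $N$ is the coefficient of $x^d$ in
  \begin{equation*}
    (1-x)^{-n-2}\prod_{i=2}^c(1+x+\cdots+x^{d_i-1}).
  \end{equation*}
  In the $i$-th factor of the product keep only the exponents smaller
  than $d_i/2c$. There are at least $d_i/2c$ of them, and any sum of one
  such exponent from each factor is at most $d/2$. Hence
  \begin{equation*}
    N\ \geq\ \frac{\deg Y}{(2c)^{c-1}}\cdot\frac{(d/2)^{n+1}}{(n+1)!}.
  \end{equation*}
  Comparing these estimates proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main_ci}]
  For $d\geq d_0$ we apply Proposition~\ref{prop:ci} and
  Theorem~\ref{th:numerical}. Only finitely many multidegrees have
  $d<d_0$. For each of them $m\leq b\,|\det Q|^{1/b}$, and the right
  hand side depends only on the multidegree.
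\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:volume}]
  By Proposition~\ref{prop:generic}, we need only check that
  $b\to\infty$, and that $Q$ is indefinite for even $n$ and large $d$.
  Fix an integer $j$. Both here and in Section~\ref{sec:hyp}, the bundle
  $\cM$ generates jets of any prescribed order on $Y\setminus B$ once
  $d$ is large. Some $X_f$ then has the singularity
  $x_0^j+\cdots+x_n^j=0$ at a point outside $B$. Its Milnor fiber embeds
  in the nearby smooth members. The $n$-cycles of this fiber avoid $B$
  and bound in a ball of $Y$. By the transport used in the proof of
  Theorem~\ref{th:numerical}, they give classes in the vanishing
  cohomology with the same intersection numbers. The rank of their
  intersection form tends to infinity with $j$, and for even $n$ the
  form is indefinite when $j$ is large \cite{Br,Ph}.
\end{proof}

We close by showing that the bounds cannot be replaced by quantities
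that tend to zero with the degree.

\begin{example}\label{ex:fermat}
  Let $X\subset\CP^{n+1}$ be the Fermat hypersurface of degree $d\geq3$.
  Then
  \begin{equation*}
    m\bigl(H^n(X)_p\bigr)\ \geq\ 2^{-n-2}.
  \end{equation*}
  To see this, let $G$ be the group generated by the automorphisms
  $u_0,\ldots,u_{n+1}$ that multiply one coordinate by $e^{2\pi i/d}$.
  By Pham's description~\cite{Ph} (see~\cite[\S2]{Lo}), the space
  $H^n(X)_p\otimes\Q$ is spanned by the $G$-orbit of one integral class
  $\delta$, and
  \begin{equation*}
    \sum_{g\in G}Q(g\delta,\delta)\,g\ =\ \pm\prod_{i=0}^{n+1}(1-u_i)
  \end{equation*}
  in $\Z[G]$. In particular $\sum_g|Q(g\delta,\delta)|\leq2^{n+2}$. Each
  character $\chi$ of $G$ occurs at most once, so the component
  $\delta_\chi=|G|^{-1}\sum_g\chi(g)^{-1}g\delta$ has pure Hodge type.
  Hence
  \begin{equation*}
    \|\delta_\chi\|^2\ =\ |Q(\delta_\chi,\overline{\delta_\chi})|
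    \ =\ |Q(\delta_\chi,\delta)|\ \leq\ 2^{n+2}/|G| .
  \end{equation*}
  Summing over $\chi$ gives $\|g\delta\|^2=\|\delta\|^2\leq2^{n+2}$ for
  all $g\in G$. If $v$ is a nonzero integral primitive class, there is a
  $g$ with $1\leq|Q(v,g\delta)|\leq\|v\|\,\|\delta\|$, and the
  inequality follows.
\end{example}

\end{document}
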